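\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\Sn{{\mathcal S}}
\def\Sch{{\mathfrak S}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\SP{\#\mathsf{P}}
\def\eps{\varepsilon}

\title[Schubert vs.\ Schur in bounded Durfee size]{Schubert Polynomials and Schur Functions of Bounded Durfee Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the coefficients in the product of an arbitrary Schubert polynomial by a Schur polynomial $S_\lambda(x_1,\ldots,x_r)$ can be computed in polynomial time when the Durfee square of $\lambda$ has bounded size. There is no restriction on the permutations, on $r$ or on $|\lambda|$. In particular, the Schubert vs.\ Schur problem is in $\SP$ on every proper order ideal of Young's lattice. The proof rests on a geometric property of the $r$-Bruhat order: an interval that can be crossed in a bounded number of Pieri steps has a chord diagram which is hyperbolic in the sense of Gromov. Dual $k$-Schur functions behave in the opposite way. We prove that every Littlewood--Richardson coefficient is a single coefficient of their Pieri rule, so that the dual $k$-Schur problem is $\SP$-complete already for shapes with one row.
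\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Littlewood--Richardson rule gives each structure constant of the Schur functions as the number of objects of a certain kind, and these objects can be recognized quickly. It is a long-standing problem to do the same for Schubert polynomials. A standard precise form of the question asks whether their structure constants belong to $\SP$, the class of functions that count strings of polynomial length accepted by a polynomial time test~\cite{Pak}. Hodges and Yin~\cite{HY} recently obtained a positive answer under unproved hardness hypotheses. Without such hypotheses the question is open.

A central special case is the one that Benedetti and Bergeron~\cite{BB} call Schubert vs.\ Schur. It concerns the coefficients in
\begin{equation}\label{eq:main}
  \Sch_u\cdot S_\lambda(x_1,\ldots,x_r)\ =\ \sum_w c^w_{u,(\lambda,r)}\,\Sch_w .
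\end{equation}
These are governed by the $r$-Bruhat order of Bergeron and Sottile~\cite{BS,BSskew}. Kogan~\cite{Kogan} gave a rule when $u$ has no descent after $r$. For arbitrary $u$ and $r$, progress has been made one family of shapes at a time: rows, columns and hooks by Sottile~\cite{Sottile}, hooks with an additional box by M\'esz\'aros, Panova and Postnikov~\cite{MPP}, and very recently two rows by Yu~\cite{Yu}. An approach to all shapes by dual equivalence is proposed in~\cite{ABS}, but to our knowledge it has not led to a polynomial time test.

The same question can be asked for the product of a dual $k$-Schur function by a Schur function. The main result of~\cite{BB} sends the chains of any interval of the $r$-Bruhat order into an interval of the affine Bruhat graph of~\cite{LLMS}. Its authors infer that the dual $k$-Schur problem is the harder of the two.

Recall that the \emph{Durfee size} of $\lambda$ is the side of the largest square contained in its diagram. We prove two results.

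\smallskip
\noindent{\bf (I)} For $u,w\in\Sn_n$, $r<n$ and $\lambda$ of Durfee size $d$, the coefficient $c^w_{u,(\lambda,r)}$ can be computed deterministically in time $n^{O(d^3\log(2d))}$ (Theorem~\ref{thm:main}). Hence, for any fixed partition $\kappa$, the Schubert vs.\ Schur coefficients of all shapes not containing $\kappa$ are computable in polynomial time and lie in $\SP$. This covers the families of shapes above, any fixed number of rows or of columns, and any fixed number of nested hooks.

\smallskip
\noindent{\bf (II)} Every Littlewood--Richardson coefficient is a coefficient in the product of a dual $k$-Schur function by a single $h_m$, on an explicit instance of polynomial size (Theorem~\ref{thm:imbed}). Together with a hardness theorem of Panova~\cite{Panova}, this shows that the dual $k$-Schur problem is $\SP$-complete for shapes with one row.

\smallskip
Thus the inference drawn in~\cite{BB} holds in a precise sense. In bounded Durfee size the Schubert vs.\ Schur problem is tractable, and the dual $k$-Schur problem is not, unless all of $\SP$ is.

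It is classical that $S_\lambda$ is an alternating sum of products of $2d$ factors $h_j$ or $e_j$. The difficulty in {\bf (I)} is to count the chains of Pieri steps from $u$ to $w$, since there may be exponentially many intermediate permutations. We draw a chord from $u(p)$ to $w(p)$ for each $p$. If one such chain exists, these chords satisfy Gromov's hyperbolicity inequality with a constant that depends only on $d$ (Theorem~\ref{thm:hyp}). This is the main new ingredient. Gromov's method of approximation by trees~\cite{Gromov} then cuts $\{1,\ldots,n\}$ into nested intervals, each joined to its complement by $O(\log n)$ chords, and we multiply transfer matrices along this tree.

We should say what is not achieved. We do not solve the Schubert vs.\ Schur problem for all shapes at once. Also, our algorithm uses signs. It gives membership in $\SP$ because it quickly computes a number that geometry shows to be non-negative, and it is not a tableau rule like those of~\cite{Sottile,MPP,Yu}. As a statement about polynomial time, however, {\bf (I)} cannot be extended to all shapes unless $\SP$ is tractable (Remark~\ref{rem:sharp}).

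In Section~\ref{sc:Schubert} we recall the $r$-Bruhat order and describe chains of Pieri steps by local conditions. Section~\ref{sc:hyp} proves hyperbolicity and constructs the tree. Section~\ref{sc:transfer} contains the proof of {\bf (I)}, and Section~\ref{sc:affine} the proof of {\bf (II)}.

\section{Schubert Polynomials}\label{sc:Schubert}

We refer to~\cite{MacSchub} for Schubert polynomials and to~\cite{Mac} for symmetric functions. Permutations in $\Sn_n$ are given in one-line notation, $\ell(w)$ is the length of $w$, and $1\le r<n$.

\subsection{$r$-Bruhat order and the Pieri rule.}
The covers of the $r$-Bruhat order are $v\lessdot_r v\,(p,q)$, where $p\le r<q$ and the length increases by one. We need the following two known results.

\begin{proposition}[\cite{BS}]\label{prop:order}
We have $v\le_r v'$ if and only if
\begin{enumerate}
\item[(a)] $v(p)\le v'(p)$ for $p\le r$, and $v(p)\ge v'(p)$ for $p>r$;
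\item[(b)] if $p<q$, $v(p)<v(q)$ and $v'(p)>v'(q)$, then $p\le r<q$.
\end{enumerate}
\end{proposition}

Consider a saturated chain in this order from $v$ to $v'=v\,(p_1,q_1)\cdots(p_j,q_j)$, where $p_i\le r<q_i$. We call $v\to v'$ an \emph{$e$-step} of degree $j$ if there is such a chain with distinct $p_i$, and an \emph{$h$-step} of degree $j$ if there is one with distinct $q_i$.

\begin{proposition}[\cite{Sottile}]\label{prop:pieri}
The product $\Sch_v\cdot e_j(x_1,\ldots,x_r)$ is the sum of the $\Sch_{v'}$ such that $v\to v'$ is an $e$-step of degree $j$. The same holds for $h_j$ and $h$-steps.
\end{proposition}

\subsection{Particles.}
We regard each position $p$ as a \emph{particle}, which in the permutation $v$ occupies the value $v(p)$. There are two \emph{kinds}: $p$ is an \emph{up} particle if $p\le r$, and a \emph{down} particle otherwise. Of two particles of the same kind, the \emph{bigger} one is the one whose index is closer to $r+\frac12$.

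For $0\le g\le n$, the \emph{gap} $g$ is the space between the values $g$ and $g+1$. In a move $v\to v'$, the particle $p$ \emph{jumps} the gaps that separate $v(p)$ from $v'(p)$, and it \emph{passes over} the values strictly between $v(p)$ and $v'(p)$. Two particles \emph{swap} if the order of their values changes. Condition (a) says that each particle rests or moves in its own direction. Condition (b) says that when two particles of the same kind swap, the bigger one overtakes the smaller one. Notice that each gap is jumped by as many up particles as down particles.

The next lemma is a form of the description of Pieri steps by disjoint cycles in~\cite{Sottile,BSskew}. We include a direct proof.

\begin{lemma}\label{lem:step}
Let $v\le_r v'$. Then $v\to v'$ is an $e$-step if and only if
\begin{enumerate}
\item[(P)] any two particles of the same kind that jump a common gap swap, and
\item[(Q)] no value is occupied in $v$ and in $v'$ by two different down particles.
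\end{enumerate}
Its degree is the number of up particles that move. The same holds for $h$-steps, with the words up and down exchanged.
\end{lemma}

\begin{proof}
Let $j$ be the number of up particles that move. Each cover moves exactly one up particle, so $v\to v'$ is an $e$-step if and only if $\ell(v')-\ell(v)=j$.

Let $\eta(a)$ be the number of up particles that jump the gap $a$, and let $N$ be the number of pairs of the same kind that swap. The number of inversions of $v$ between an up and a down particle is $\sum_{p\le r}(v(p)-p)$. By (b), each of the $N$ swaps removes an inversion. Hence
$$\ell(v')-\ell(v)\ =\ \sum_{a=1}^n\eta(a)-N .$$

We interpret $\eta(a)$ using the particle $p$ with $v(p)=a$. If $p$ rests, then $\eta(a)$ counts the particles of its kind that pass over it. If $p$ moves up, then $\eta(a)-1$ counts the up particles that start below $p$ and jump a common gap with it. If $p$ moves down, then $\eta(a)$ counts the down particles that start above $p$ and either jump a common gap with it or land on $a$. Each pair is counted at most once in this way, and all $N$ swapping pairs are counted. Therefore $\ell(v')-\ell(v)-j$ is the number of pairs violating (P) plus the number of values violating (Q).

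The statement for $h$-steps follows by conjugating with the longest permutation $w_0$, which replaces $r$ by $n-r$ and exchanges the two kinds.
\end{proof}

\subsection{Schedules.}
From now until the end of Section~\ref{sc:transfer}, fix $u\le_r w$ in $\Sn_n$ and a word $\eps=\eps_1\cdots\eps_m$ in the letters $e$ and $h$, with $m\ge2$. Let $K^\eps(y_1,\ldots,y_m)$ be the coefficient of $\Sch_w$ in
\begin{equation}\label{eq:K}
 \Sch_u\cdot\prod_{\eps_t=e}\Big(\sum_{j\ge0}e_j(x_1,\ldots,x_r)\,y_t^j\Big)
      \prod_{\eps_t=h}\Big(\sum_{j\ge0}h_j(x_1,\ldots,x_r)\,y_t^j\Big).
\end{equation}
For $\eps=h\cdots h$ this is the function $K_{[u,w]_r}$ of~\cite{BB,BSskew} in $m$ variables.

\begin{definition}\label{def:schedule}
A \emph{schedule} gives each particle $p$ a trajectory $v_0(p),\ldots,v_m(p)$ from $u(p)$ to $w(p)$. The move from time $t-1$ to time $t$ is called step $t$. We require the following, for every value $a$.
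\begin{enumerate}
\item[(S1)] Trajectories are weakly increasing for up particles and weakly decreasing for down particles.
\item[(S2)] At each time, exactly one particle occupies $a$.
\item[(S3)] If $p$ passes over $a$ in step $t$, then any particle of the same kind that occupies $a$ at time $t-1$ or $t$ is smaller than $p$.
\item[(S4)] If $\eps_t=e$, then $a$ is not occupied at times $t-1$ and $t$ by two different down particles. If $\eps_t=h$, the same holds for up particles.
\end{enumerate}
The \emph{weight} of the schedule has one factor $y_t$ for each value $a$ that is vacated in step $t$ by an up particle (if $\eps_t=e$) or by a down particle (if $\eps_t=h$).
\end{definition}

\begin{proposition}\label{prop:schedule}
The schedules are the sequences $u=v_0\to v_1\to\cdots\to v_m=w$ in which $v_{t-1}\to v_t$ is an $\eps_t$-step for each $t$. The sum of their weights is $K^\eps$.
\end{proposition}

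\begin{proof}
By Propositions~\ref{prop:order} and~\ref{prop:pieri} and Lemma~\ref{lem:step}, it is enough to show that for a move $v\to v'$ satisfying (a), condition (S3) is equivalent to (b) and (P) together. By symmetry we consider up particles.

Assume (b) and (P). Let $p$ pass over $a$, and let $q$ occupy $a$ before or after the move. If $q$ rests, then $p$ overtakes it. If $q$ moves, then $p$ and $q$ jump a common gap. They swap by (P), and again it is $p$ that overtakes $q$. By (b), $p$ is the bigger one.

Now assume (S3). If $p$ overtakes $q$, then $p$ passes over $v(q)$ and so is bigger. This gives (b). If $p$ and $q$ jump a common gap without swapping, we may suppose that $v(p)<v(q)<v'(p)<v'(q)$. Then $p$ passes over $v(q)$ and $q$ passes over $v'(p)$, so each is bigger than the other. This contradiction gives (P).
\end{proof}

\begin{example}\label{ex:run}
We use the interval $[142635,356124]_3$ from~\cite{BB}. The up particles $1,2,3$ travel $1\to3$, $4\to5$, $2\to6$, and the down particles $4,5,6$ travel $6\to1$, $3\to2$, $5\to4$. For $\eps=hh$ there are four schedules:
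$$
\begin{array}{c|cccc}
 v_1&146235&156234&146325&156324\\ \hline
 \text{weight}&y_1y_2^3&y_1^2y_2^2&y_1^2y_2^2&y_1^3y_2
\end{array}
$$
Their sum is $(S_{31}+S_{22}+S_{211})(y_1,y_2)$, as it should be.
\end{example}

\section{Hyperbolicity of Intervals}\label{sc:hyp}

We say that a particle \emph{spans} a gap if that gap separates $u(p)$ from $w(p)$. In a schedule, it then jumps the gap in exactly one step. For gaps $g\le g'$, let
$$\rho(g,g')\ =\ \#\{\text{particles that span both $g$ and $g'$}\}.$$
This function depends only on $u$ and $w$.

\subsection{Three properties of a schedule.}
The following hold in every schedule.

\medskip
\noindent{\bf (A)} Two particles of the same kind swap in at most one step.

\smallskip
\noindent{\bf (B)} Given gaps $g<g'$ and steps $s\ne t$, at most one particle jumps $g$ in step $s$ and $g'$ in step $t$.

\smallskip
\noindent{\bf (C)} Let $\eta_t(x)$ be the number of up particles that jump the gap $x$ in step $t$. Given $g\le g'$, let $\mu=\min_{g\le x\le g'}\eta_t(x)$. For each kind, the number of particles of that kind that jump both $g$ and $g'$ in step $t$ is $\mu$ or $\mu-1$.

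\begin{proof}
(A) Only the bigger particle can overtake the other one.

(B) Such a particle is an up particle if $s<t$ and a down particle otherwise. By (P), two of them would swap in step $s$ and again in step $t$, contrary to (A).

(C) Let $j$ be the number in question. Clearly $j\le\mu$. By (P), two jumps of this kind with a common gap are nested, and have no common endpoint. If every jump containing $g$ contains $g'$, then $j=\eta_t(g)\ge\mu$. Otherwise, take the longest jump $J$ that contains $g$ but not $g'$, and let $x$ be its largest gap, so that $g\le x<g'$. Any other jump of this kind containing $x$ must enclose $J$. It therefore contains $g$, and it contains $g'$ by the choice of $J$. Hence $\mu\le\eta_t(x)\le j+1$.
\end{proof}

\begin{theorem}\label{thm:hyp}
If $K^\eps\ne0$, then for all gaps $g_1<g_2<g_3$ we have
\begin{equation}\label{eq:hyp}
 \rho(g_1,g_3)\ \ge\ \min\{\rho(g_1,g_2),\,\rho(g_2,g_3)\}-2m^2 .
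\end{equation}
\end{theorem}

\begin{proof}
Fix a schedule. Let $\A$ be the set of particles that span $g_1$ and $g_2$ but not $g_3$. Let $\B$ be the set of those that span $g_2$ and $g_3$ but not $g_1$. Then $|\A|=\rho(g_1,g_2)-\rho(g_1,g_3)$ and $|\B|=\rho(g_2,g_3)-\rho(g_1,g_3)$. Suppose that both sets have more than $2m^2$ elements.

Let $\A_s^+$ and $\A_s^-$ be the sets of up and of down particles of $\A$ that jump both $g_1$ and $g_2$ in step $s$. By (B), at most $m(m-1)$ particles of $\A$ belong to none of these sets.

For each kind, count the particles that jump $g_1$ and $g_2$, but not $g_3$, in step $s$. By (C), applied to the pairs $g_1,g_2$ and $g_1,g_3$, the two counts differ by at most $2$. A particle counted here either lies in $\A_s^\pm$ or jumps $g_3$ in another step. By (B), applied to $g_2$ and $g_3$, there are at most $m-1$ of the latter. Thus $|\A_s^+|$ and $|\A_s^-|$ differ by at most $m+1$. If one of these two sets were empty for every $s$, we would get
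$$|\A|\ \le\ m(m-1)+m(m+1)\ =\ 2m^2 .$$
So there is a step $s$ for which $\A_s^+$ and $\A_s^-$ are both nonempty. In the same way, there is a step $t$ in which both an up particle and a down particle of $\B$ jump $g_2$ and $g_3$.

Assume first that $s\le t$. Take $p\in\A_s^+$, and let $q$ be the up particle of $\B$ just found. Then
$$u(p)\le g_1<u(q)\qquad\text{and}\qquad w(p)\le g_3<w(q),$$
so by (A) these particles never swap. If $s=t$, they both jump $g_2$ in this step, contrary to (P). If $s<t$, then $v_s(q)\le g_2<v_s(p)$, so they have swapped by time $s$.

Assume now that $s>t$. Take $p\in\A_s^-$, and let $q$ be the down particle of $\B$. Then $u(p)\le g_3<u(q)$ and $w(p)\le g_1<w(q)$, so again they never swap. But $v_t(q)\le g_2<v_t(p)$. We have a contradiction in every case.
\end{proof}

Define the distance between two gaps to be the number of particles that span exactly one of them. Then $\rho$ is the Gromov product based at the gap $0$, and \eqref{eq:hyp} is the inequality that defines hyperbolic spaces in~\cite{Gromov}.

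\subsection{A tree of intervals.}
For gaps $g<g'$, let $I=(g,g']$ be the set of values $\{g+1,\ldots,g'\}$. Let $D(I)$ be the number of particles for which exactly one of $u(p),w(p)$ lies in $I$. From now on $\eta(x)$ denotes the number of up particles that span $x$. We have $\rho(x,x)=2\eta(x)$ and
\begin{equation}\label{eq:D}
 D(I)\ =\ 2\eta(g)+2\eta(g')-2\rho(g,g').
\end{equation}
Also $\eta(0)=\eta(n)=0$ and $|\eta(x+1)-\eta(x)|\le1$.

Call $(g,g']$ \emph{balanced} if $|\eta(g)-\eta(g')|\le1$ and $\eta(x)\ge\max\{\eta(g),\eta(g')\}$ for all $g<x<g'$. The interval $(0,n]$ is balanced. If $(g,g']$ is balanced and has at least two values, split it at the first gap $x$ that minimizes $\eta$ among $g<x<g'$. Since
$$\eta(g)\le\eta(x)\le\eta(g+1)\le\eta(g)+1,$$
the interval $(g,x]$ is balanced, and similarly so is $(x,g']$. Repeating this, we obtain a binary tree $\mathcal T$ of $2n-1$ balanced intervals, whose root is $(0,n]$ and whose leaves are single values.

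\begin{proposition}\label{prop:tree}
Let $\Delta=4m^2\lceil\log_2n\rceil+6$. If $K^\eps\ne0$, then $D(I)\le\Delta$ for every $I$ in $\mathcal T$.
\end{proposition}

\begin{proof}
We use the halving argument of~\cite{Gromov}. Applying \eqref{eq:hyp} at a midpoint, and inducting on $g'-g$, gives
$$\rho(g,g')\ \ge\ \min_{g\le x<g'}\rho(x,x+1)-2m^2\lceil\log_2(g'-g)\rceil .$$
A particle that spans $x$ but not $x+1$ starts or ends at the value $x+1$. Hence $\rho(x,x+1)\ge2\eta(x)-2$. For a balanced interval it follows that
$$\rho(g,g')\ \ge\ 2\min\{\eta(g),\eta(g')\}-2-2m^2\lceil\log_2n\rceil,$$
and we conclude by~\eqref{eq:D}.
\end{proof}

\begin{example}
In Example~\ref{ex:run} the values of $\eta$ are $0,1,2,1,2,1,0$. The tree $\mathcal T$ is the bracketing $\big(1\,\big((2\,3)\,((4\,5)\,6)\big)\big)$. For $I=\{4,5\}$ we have $D(I)=0$, although the particles $3$ and $4$ span both of its end gaps.
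\end{example}

\section{Schubert vs Schur in Bounded Durfee Size}\label{sc:transfer}

Proposition~\ref{prop:tree} does not bound the number of particles that span both end gaps of $I$. This number can be of order $n$, and such particles may stop inside $I$. We will see that few of them can stop, and that only their relative sizes matter.

\subsection{Frames.}
Let $I=(g,g']$. A particle $p$ is a \emph{resident} of $I$ if $u(p)\in I$ or $w(p)\in I$, and it is \emph{inner} if both hold. Since $|I|$ particles start in $I$ and $|I|$ particles end there, the number of inner particles is $|I|-D(I)/2$.

\begin{definition}
A \emph{frame} $F$ on $I$ consists of the residents of $I$, a finite set of additional up and down particles called \emph{guests}, and a total order by size on the particles of each kind. This order must extend the order on the residents, and every guest must be bigger than all the inner particles of its kind. Frames are considered up to renaming the guests.
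\end{definition}

Collapse all the values below $I$ to $g$, and all the values above $I$ to $g'+1$. A \emph{schedule on $F$} gives each particle of $F$ a trajectory in $\{g,\ldots,g'+1\}$. A resident $p$ goes from the image of $u(p)$ to the image of $w(p)$. An up guest goes from $g$ to $g'+1$, and a down guest from $g'+1$ to $g$. We impose (S1), and we impose (S2)--(S4) for $a\in I$. The weight is defined as before, using only the values $a\in I$.

For each particle of $F$ that spans $g$, record the step in which it jumps $g$. This gives a function $\sigma$ with values in $\{1,\ldots,m\}$. Define $\sigma'$ in the same way at $g'$. The \emph{transfer matrix} $M_F$ has as its entry $M_F(\sigma,\sigma')$ the sum of the weights of the schedules on $F$ with these two functions. For the frame on $(0,n]$ without guests, $M_F$ has a single entry, and this entry is $K^\eps$.

Suppose that $I$ is split at the gap $x$ into $I_1=(g,x]$ and $I_2=(x,g']$. Let $F_i$ consist of the residents of $I_i$ and, as guests, the particles of $F$ that span both end gaps of $I_i$, with the sizes inherited from $F$.

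\begin{lemma}\label{lem:glue}
Each $F_i$ is a frame on $I_i$, and $M_F=M_{F_1}M_{F_2}$.
\end{lemma}

\begin{proof}
Let $p$ be a guest of $F_i$, and let $q$ be an inner particle of $I_i$ of the same kind. If $p$ is a guest of $F$, it is bigger than $q$ by definition. If $p$ is a resident of $I$, then it overtakes $q$ in the move $u\to w$, so it is bigger by Proposition~\ref{prop:order}. Thus $F_i$ is a frame.

A monotone trajectory is determined by its collapses to $I_1$ and to $I_2$. For a particle that spans $x$, two such collapses come from one trajectory exactly when they jump $x$ in the same step. Any other particle of $F$ belongs to exactly one of $F_1,F_2$. The conditions and the weight at a value $a\in I_i$ depend only on the collapsed trajectories of the particles of $F_i$. Hence the schedules on $F$ are the pairs of schedules on $F_1$ and $F_2$ that agree at $x$, and the weights multiply.
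\end{proof}

\begin{lemma}\label{lem:reduce}
Given $F,\sigma,\sigma'$, we can in polynomial time either conclude that $M_F(\sigma,\sigma')=0$, or delete guests, without changing this entry, until at most $m(D(I)+2)$ remain.
\end{lemma}

\begin{proof}
A guest $p$ with $\sigma(p)\ne\sigma'(p)$ must occupy a value of $I$ at some time $0<t<m$. The inner particles never leave $I$, so at each time only $D(I)/2$ values of $I$ are available to the others. If there are more than $mD(I)$ such guests, the entry is zero.

A guest with $\sigma(p)=\sigma'(p)=t$ passes over all of $I$ in step $t$. It never occupies a value of $I$, so it has no effect on (S2), (S4) or the weight. Through (S3), it requires the particles of its kind that lie in $I$ at time $t-1$ or $t$ to be smaller than itself. Among the guests of this sort with a given kind and a given $t$, the smallest one imposes the strongest condition. We delete the others, which leaves at most $2m$ guests of this sort.
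\end{proof}

\subsection{The algorithm.}

\begin{theorem}\label{thm:K}
The polynomial $K^\eps$ can be computed from $u,w,r$ and $\eps$ in time $n^{O(m^3\log m)}$.
\end{theorem}

\begin{proof}
Construct $\mathcal T$ and compute the numbers $D(I)$. If one of them exceeds $\Delta$, then $K^\eps=0$ by Proposition~\ref{prop:tree}. Otherwise put
$$L\ =\ m(\Delta+2)\ =\ O(m^3\log n).$$
Going from the leaves of $\mathcal T$ to its root, we tabulate $M_F$ for every frame $F$ on $I$ with at most $L$ guests.

The order on the residents is fixed, and the guests are bigger than the inner particles. So a frame is determined by the way the guests of each kind are interleaved with the residents that are not inner. This is a pair of binary words of length at most $L+\Delta$. Hence there are at most $4^{L+\Delta+1}$ frames to consider on $I$, and each matrix has at most $m^{2(L+\Delta)}$ entries.

If $I$ is a single value, then $\sigma$ and $\sigma'$ determine all the trajectories, and we check the conditions directly. Otherwise Lemma~\ref{lem:glue} gives
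$$M_F(\sigma,\sigma')\ =\ \sum_{\sigma''}M_{F_1}(\sigma,\sigma'')\,M_{F_2}(\sigma'',\sigma').$$
A particle that spans the splitting gap either spans $g$ or is counted by $D(I_1)$. So this sum has at most $m^{L+2\Delta}$ terms. By Lemma~\ref{lem:reduce}, each factor is either zero or an entry that has already been tabulated.

Every entry is a polynomial of degree at most $n$ in each of its $m$ variables. Its coefficients are non-negative integers bounded by $(n+2)^{m(n+L)}$. The total time is therefore $m^{O(L)}n^{O(m)}=n^{O(m^3\log m)}$.
\end{proof}

Now let $\lambda=(a_1,\ldots,a_d\mid b_1,\ldots,b_d)$ in Frobenius notation, so that $d$ is its Durfee size. By \cite[I.3, Example 9]{Mac},
$$S_\lambda=\det\big(S_{(a_i|b_j)}\big)_{i,j=1}^d
\qquad\text{and}\qquad
S_{(a|b)}=\sum_{i=0}^b(-1)^i\,h_{a+1+i}\,e_{b-i}.$$
Taking $\eps=he\,he\cdots he$ of length $m=2d$, we obtain from~\eqref{eq:K}
\begin{equation}\label{eq:giambelli}
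 c^w_{u,(\lambda,r)}=\sum_{\pi\in\Sn_d}\ \sum_{0\le i_j\le b_{\pi(j)}}
 \operatorname{sgn}(\pi)\,(-1)^{i_1+\cdots+i_d}\,
 \Big[\prod_{j=1}^d y_{2j-1}^{\,a_j+1+i_j}\,y_{2j}^{\,b_{\pi(j)}-i_j}\Big]K^\eps ,
\end{equation}
where the brackets extract a coefficient.

The constant $c^w_{u,(\lambda,r)}$ is zero unless $u\le_rw$ and $|\lambda|=\ell(w)-\ell(u)$. Both conditions are easy to test, the first by Proposition~\ref{prop:order}. When they hold, \eqref{eq:giambelli} has at most $d!\,n^{2d}$ terms. Theorem~\ref{thm:K} now gives our main result.

\begin{theorem}\label{thm:main}
Let $u,w\in\Sn_n$, let $1\le r<n$, and let $\lambda$ have Durfee size $d\ge1$. Then $c^w_{u,(\lambda,r)}$ can be computed deterministically in time $n^{O(d^3\log(2d))}$.
\end{theorem}

\begin{corollary}\label{cor:ideal}
Fix a partition $\kappa$. On the inputs with $\lambda\not\supseteq\kappa$, the function $(u,w,r,\lambda)\mapsto c^w_{u,(\lambda,r)}$ is computable in polynomial time and belongs to $\SP$.
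\end{corollary}

\begin{proof}
Such a $\lambda$ has Durfee size less than $|\kappa|$. The coefficients are non-negative, being intersection numbers. A non-negative function $c$ that is computable in polynomial time lies in $\SP$, with the integers $1,\ldots,c$ as witnesses.
\end{proof}

\begin{remark}\label{rem:sharp}
Corollary~\ref{cor:ideal} applies to every order ideal of Young's lattice except the whole lattice. For the whole lattice the problem contains the Littlewood--Richardson coefficients. Panova~\cite{Panova} has shown that computing these is $\SP$-hard under polynomial time Turing reductions, even when the partitions are written in unary (see \cite[Section~1.2]{HY}). So, unless every function in $\SP$ is computable in polynomial time, the proper order ideals are exactly the tractable ones.
\end{remark}

\begin{remark}
By~\cite{KLS}, every positroid variety in the Grassmannian $Gr(r,n)$ is the birational image of the Richardson variety of a pair $u\le_rw$. Its intersection number with the Schubert class of $\lambda$ is then $c^w_{u,(\lambda,r)}$. For the rectangle $\lambda=(m^r)$, this number is the degree of the amplituhedron map on a positroid variety of dimension $rm$~\cite{Lam}. Theorem~\ref{thm:main} computes it in polynomial time for each fixed $m$, including the case $m=4$ that arises in physics.
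\end{remark}

\section{Littlewood--Richardson Imbedded Inside the Dual $k$-Schur Pieri Rule}\label{sc:affine}

In view of~\cite{BB}, one might hope to extend Theorem~\ref{thm:main} to dual $k$-Schur functions. We show that there is an obstruction already for $d=1$. Throughout this section $n=k+1$.

\subsection{The affine Pieri rule.}
Let $W$ be the group of bijections $u\colon{\mathbb Z}\to{\mathbb Z}$ such that $u(i+n)=u(i)+n$ and $\sum_{i=1}^n(u(i)-i)=0$. Let $W^0$ be the set of $u\in W$ with $u^{-1}(1)<\cdots<u^{-1}(n)$. These permutations index the dual $k$-Schur functions $\Sch^{(k)}_u$. Write $t_{a,b}$ for the reflection that exchanges $a+jn$ and $b+jn$ for all $j$.

The affine $0$-Bruhat graph has an edge $u\to ut_{a,b}$, labeled $b$, for each pair of integers with $0<b-a\le k$, $\ell(ut_{a,b})=\ell(u)+1$ and $u(a)\le0<u(b)$. We use the Pieri rule of~\cite{LLMS} in the conventions of~\cite{BB}. For $u,w\in W^0$ and $m\le k$, the coefficient $P^w_{u,m}$ of $\Sch^{(k)}_w$ in $\Sch^{(k)}_u h_m$ is the number of paths of length $m$ from $u$ to $w$ with increasing labels.

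\subsection{The imbedding.}
Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be a partition of $m\le k$, padded with zeros, and let $\alpha'$ be its conjugate. Sort the numbers $j+n\alpha_j$ as $z_1<\cdots<z_n$. Then
\begin{equation}\label{eq:level}
 n\,\alpha_{n+1-s}\ <\ z_s\ \le\ n\,\alpha_{n+1-s}+n .
\end{equation}
For $\pi\in\Sn_n$, define $U_\pi\in W$ by $U_\pi(m+\pi(s))=z_s$ for $1\le s\le n$. Put $\pi^*=w_0\pi w_0$. We say that $\pi$ is \emph{adapted} to $\alpha$ if $\alpha_i>\alpha_{i+1}$ for every descent $i$ of $\pi$.

\begin{proposition}\label{prop:dominant}
Let $\pi,\tau\in\Sn_n$ be adapted to $\alpha$, with $\ell(\tau)-\ell(\pi)=m$. Then $u=U_{\pi^*}$ and $w=U_{\tau^*}$ lie in $W^0$, and $P^w_{u,m}$ is the coefficient of $\Sch_\tau$ in $x^\alpha\,\Sch_\pi$.
\end{proposition}

\begin{proof}
If $j+n\alpha_j=z_s$, then $u^{-1}(j)=m+\pi^*(s)-n\alpha_j$. This gives $u^{-1}(j)<u^{-1}(j+1)$ when $\alpha_j>\alpha_{j+1}$. When $\alpha_j=\alpha_{j+1}$, we have $j+1+n\alpha_{j+1}=z_{s+1}$ and $\alpha_{n-s}=\alpha_{n+1-s}$. Then $\pi$ has no descent at $n-s$, so $\pi^*(s)<\pi^*(s+1)$, and the same inequality holds. Thus $u\in W^0$, and likewise $w\in W^0$.

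The elements $U_v$, for $v\in\Sn_n$, form a coset of the parabolic subgroup that permutes the positions $m+1,\ldots,m+n$. This coset is convex in the Bruhat order, because the projection to minimal coset representatives preserves that order~\cite[Proposition~2.5.1]{BjB}. Moreover $\ell(U_v)=\ell(U_{\rm id})+\ell(v)$. So every edge on a path from $u$ to $w$ has the form $U_v\to U_{v\,(p,q)}$, where $p<q$ and $v\lessdot v\,(p,q)$ is a Bruhat cover in $\Sn_n$. For this edge
$$a=m+v(p)-cn,\qquad b=m+v(q)-cn$$
with $c\in{\mathbb Z}$. By~\eqref{eq:level}, the condition $U_v(a)\le0<U_v(b)$ reads $\alpha_{n+1-p}<c\le\alpha_{n+1-q}$. Equivalently, $1\le c\le\alpha_1$ and $p\le n-\alpha'_c<q$. Hence the edges with a given $c$ are the covers of the $(n-\alpha_c')$-Bruhat order.

The labels along a path increase exactly when $c$ weakly decreases and the numbers $v(q)$ increase while $c$ is constant. Chains in the $r$-Bruhat order with increasing labels $v(q)$ describe the product by $\sum_jh_j(x_1,\ldots,x_r)$; this is the other standard form of Proposition~\ref{prop:pieri}, see~\cite{Sottile,BSskew}. Therefore $P^w_{u,m}$ is the coefficient of $\Sch_{\tau^*}$ in
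$$\Sch_{\pi^*}\prod_{c=1}^{\alpha_1}\ \prod_{i\le n-\alpha'_c}(1-x_i)^{-1}.$$

We may compute this coefficient in the cohomology ring of the manifold of flags in ${\mathbb C}^n$, where $\prod_{i=1}^n(1-x_i)=1$. There the inner product equals $\prod_{i>n-\alpha'_c}(1-x_i)$. The automorphism $x_i\mapsto-x_{n+1-i}$ of this ring exchanges $\Sch_v$ and $\Sch_{v^*}$. So $P^w_{u,m}$ is the coefficient of $\Sch_\tau$ in $\Sch_\pi\prod_i(1+x_i)^{\alpha_i}$. Only the part of degree $m$ of the last product contributes, and this part is $x^\alpha$.
\end{proof}

\begin{example}
Take $n=3$, $\alpha=(1,0,0)$, $\pi=213$ and $\tau=312$. Then $(z_1,z_2,z_3)=(2,3,4)$, and in window notation $u=|0\;2\;4|$ and $w=|0\;4\;2|$. The only edge from $u$ to $w$ has $(a,b)=(-1,0)$, in agreement with $x_1\Sch_{213}=\Sch_{312}$.
\end{example}

Now let $\lambda,\mu,\nu$ be partitions with at most $N$ parts and $|\lambda|+|\mu|=|\nu|$. Put
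$$\delta=(N,N-1,\ldots,1),\qquad \alpha=\mu+\delta,\qquad m=|\alpha|,\qquad k=|\nu+\delta|+N .$$
Let $\pi\in\Sn_{k+1}$ be the grassmannian permutation with $\Sch_\pi=S_\lambda(x_1,\ldots,x_N)$, and let $\tau\in\Sn_{k+1}$ be the dominant permutation with $\Sch_\tau=x^{\nu+\delta}$. Neither has a descent after $N$, so both are adapted to $\alpha$.

\begin{theorem}\label{thm:imbed}
With $u=U_{\pi^*}$ and $w=U_{\tau^*}$, the Pieri coefficient $P^w_{u,m}$ equals the Littlewood--Richardson coefficient $c^\nu_{\lambda,\mu}$. Consequently, computing $P^w_{u,m}$ from windows written in unary is $\SP$-complete under polynomial time Turing reductions.
\end{theorem}

\begin{proof}
The polynomial $x^{\mu+\delta}S_\lambda(x_1,\ldots,x_N)$ is a combination of the $\Sch_v$ such that $v$ has no descent after $N$. Apply the divided difference operator of the longest element of $\Sn_N$. It kills $\Sch_v$ unless $v(1)>\cdots>v(N)$. In that case $\Sch_v=x^{\kappa+\delta-(1^N)}$ for a partition $\kappa$, and its image is $S_\kappa(x_1,\ldots,x_N)$. The image of $x^{\mu+\delta}S_\lambda$ is $S_{\mu+(1^N)}S_\lambda$. Comparing the coefficients of $S_{\nu+(1^N)}$, we see that $\Sch_\tau$ has coefficient $c^\nu_{\lambda,\mu}$ in $x^\alpha\Sch_\pi$. The first assertion now follows from Proposition~\ref{prop:dominant}.

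The Pieri rule shows that $P^w_{u,m}$ is in $\SP$. The windows of $u$ and $w$ have entries of size $O(k^2)$ and can be computed in time polynomial in $|\nu|+N$. Hardness therefore follows from the theorem of Panova quoted in Remark~\ref{rem:sharp}.
\end{proof}

A positive rule for the Schubert vs.\ Schur problem that is uniform in $\lambda$ remains to be found. Theorem~\ref{thm:main} shows that, for membership in $\SP$, only shapes of growing Durfee size are left.

\begin{thebibliography}{99}

\bibitem{ABS} S.~Assaf, N.~Bergeron and F.~Sottile, \emph{A combinatorial proof that Schubert vs.\ Schur coefficients are nonnegative}, arXiv:1405.2603.

\bibitem{BB} C.~Benedetti and N.~Bergeron, \emph{Schubert polynomials and $k$-Schur functions}, arXiv:1209.4956.

\bibitem{BS} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. {\bf 95} (1998), 373--423.

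\bibitem{BSskew} N.~Bergeron and F.~Sottile, \emph{Skew Schubert functions and the Pieri formula for flag manifolds}, Trans. Amer. Math. Soc. {\bf 354} (2002), 651--673.

\bibitem{BjB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Gromov} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{HY} R.~Hodges and H.~Yin, \emph{A Schubert sandwich: $\#\mathrm P$-hardness and conditional completeness}, arXiv:2612.11453.

\bibitem{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. {\bf 149} (2013), 1710--1752.

\bibitem{Kogan} M.~Kogan, \emph{RC-graphs and a generalized Littlewood--Richardson rule}, Internat. Math. Res. Notices (2001), no.~15, 765--782.

\bibitem{Lam} T.~Lam, \emph{Amplituhedron cells and Stanley symmetric functions}, Comm. Math. Phys. {\bf 343} (2016), 1025--1037.

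\bibitem{LLMS} T.~Lam, L.~Lapointe, J.~Morse and M.~Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. {\bf 208} (2010), no.~977.

\bibitem{MacSchub} I.~G.~Macdonald, \emph{Notes on Schubert polynomials}, LaCIM, Montr\'eal, 1991.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MPP} K.~M\'esz\'aros, G.~Panova and A.~Postnikov, \emph{Schur times Schubert via the Fomin--Kirillov algebra}, Electron. J. Combin. {\bf 21} (2014), Paper 1.39.

\bibitem{Pak} I.~Pak, \emph{What is a combinatorial interpretation?}, arXiv:2209.06142.

\bibitem{Panova} G.~Panova, preprint on the $\#\mathrm P$-hardness of Littlewood--Richardson coefficients with unary input, 2026; reference 51 of~\cite{HY}.

\bibitem{Sottile} F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier {\bf 46} (1996), 89--110.

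\bibitem{Yu} T.~Yu, \emph{Two-row Schur times Schubert via parallel classes of positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
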